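\documentclass[11pt,letterpaper,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Isogenies of K3 Surfaces near the Stable Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We study families of projective K3 surfaces that degenerate to two rational surfaces meeting along an elliptic curve, with no jump of the Picard number in the limit. We prove that two such families have similar rational transcendental Hodge structures if and only if dense open subsets of their formal completions are related by a finite \'etale map preserving the two-form. Up to a scalar, every similarity comes from such a map, in every Picard number. The construction rests on a complete birational classification of the limit surfaces by one invariant, which lies in the symmetric square of the elliptic curve. We also determine all subvarieties of the moduli space of elliptic K3 surfaces along which the heterotic curve and bundle vary algebraically.
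\end{abstract}

\section{Introduction}

Let $S$ be a complex projective K3 surface, and let $T_S\subset H^2(S,\Q)$ be the orthogonal complement of its divisor classes. A {\bf Hodge similarity} of multiplier $d$ is an isomorphism of rational Hodge structures $T_{S'}\to T_S$ that multiplies the intersection form by $d$. Every dominant rational map $S\dashrightarrow S'$ of degree $d$ induces one. An old problem, rooted in the work of Shafarevich \cite{Sh} and Inose \cite{In}, asks which similarities have such an origin.

The model case is that of Shioda--Inose structures \cite{Mo}. Clingher and Doran \cite{CD} explained the Hodge structure of a K3 surface polarized by ${\rm H}\oplus{\rm E}_8\oplus{\rm E}_8$ through an explicit double cover of a Kummer surface. They then asked how far this kind of geometry persists in the region of moduli surrounding the stable degenerations. Other rational maps between K3 surfaces are studied in \cite{Ni,Ma1,Ma2,BSV}. They come from finite groups, abelian surfaces or elliptic fibrations, and none of these constructions is available in Picard number one. Much more is known if one asks only for an algebraic cycle. Isometries are algebraic by \cite{Bu,Hu}, and the recent preprint \cite{OA} announces the Hodge conjecture for all products of K3 surfaces. These results do not produce maps, and we shall not use them.

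In this paper we show that near the stable limit all similarities come from maps, provided one works with formal power series in the parameter of the degeneration.

A {\bf stable K3 surface} is a normal crossing surface $X=V_1\cup_E V_2$ in which $V_1,V_2$ are smooth projective rational surfaces, $E$ is a smooth connected anticanonical curve on both, and the two normal bundles of $E$ satisfy $\cN_1\otimes\cN_2\simeq\mathcal O_E$. A {\bf stable degeneration} is a projective morphism $\cX\to\Delta$ from a smooth threefold to a disc with coordinate $t$, whose fiber over $0$ is a stable K3 surface $X$ and whose other fibers $X_t$ are K3 surfaces. We write $\omega$ for a generator of the relative dualizing sheaf. The very general fiber has a Picard number $\rho$, and its transcendental cohomology defines a variation of Hodge structure $T$ on the punctured disc. One always has ${\rm rank}\,\Pic(X)\geq\rho+1$. We call the degeneration {\bf general} if equality holds.

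Let $\fX$ be the formal completion of $\cX$ along $X$. A Zariski open subset of $X$, or of $\fX$, is {\bf admissible} if it meets $E$. It is then dense in both components.

\begin{dfn}
A {\bf formal isogeny} from $\cX$ to $\cX'$ is a finite \'etale morphism $F\colon\fU\to\fU'$ over $\C[[t]]$, between admissible open subsets of $\fX$ and $\fX'$, such that $F^*\omega'\in\C[[t]]^*\cdot\omega$.
\end{dfn}

\begin{theorem}\label{main1}
Let $\cX$ and $\cX'$ be general stable degenerations, with double curves $E$ and $E'$.
\begin{itemize}
\item[(a)] A formal isogeny of degree $d$ from $\cX$ to $\cX'$ induces a similarity $T'\to T$ of variations of Hodge structure, of multiplier $d$.
\item[(b)] Conversely, every similarity $\psi\colon T'\to T$ of variations of Hodge structure has a positive integer multiple that is induced by a formal isogeny.
\item[(c)] More precisely, $\psi$ determines a map $H^1(E',\Q)\to H^1(E,\Q)$. If this map is $\varphi^*$ for an isogeny $\varphi\colon E\to E'$, then $\psi$ itself is induced by a formal isogeny of degree $\deg\varphi$. If $\varphi$ is an isomorphism, then $\fX$ and $\fX'$ have isomorphic admissible open subsets, with matching two-forms.
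\end{itemize}
\end{theorem}

\noindent Taking $\psi$ to be multiplication by an integer gives the following statement. As Section \ref{explicit} shows, it applies to surfaces of Picard number one.

\begin{cor}\label{self}
For every $n\geq1$, a general stable degeneration has a formal isogeny $F$ to itself of degree $n^2$, with $F^*\omega=n\omega$.
\end{cor}

The main step takes place on the central fiber. Choose a trivialization $\nu$ of $\cN_1\otimes\cN_2$; it is unique up to a constant. An {\bf isogeny} of stable K3 surfaces is a finite \'etale morphism $f\colon U\to U'$ between admissible open subsets such that
\begin{equation}\label{kappa}
f^*\nu'=\kappa\,\nu\qquad\text{for a constant }\kappa\in\C^*.
\end{equation}
We say that $X$ and $X'$ are {\bf birational} if there is an isogeny of degree one. In Section \ref{hodge} we attach to $X$ an element
$$c(X)\ \in\ \Sym^2_{\Q}\bigl(\Pic^0(E)\otimes\Q\bigr).$$

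\begin{theorem}\label{main2}
Let $X$ and $X'$ be stable K3 surfaces, and let $\varphi\colon E\to E'$ be a morphism of degree $d\geq1$ between their double curves. Then $\varphi$ extends to an isogeny $X\dashrightarrow X'$ if and only if
$$\varphi^*c(X')=d\cdot c(X).$$
In particular, the pair $(E,c(X))$ is a complete birational invariant of $X$.
\end{theorem}

\noindent Section \ref{limit} proves Theorem \ref{main2}, and Section \ref{family} proves Theorem \ref{main1}. Section \ref{duality} returns to the question on string duality that closes \cite{CD}. There we prove that the heterotic curve and bundle vary algebraically along a positive-dimensional subvariety of the K3 moduli space exactly when the bundle has finite holonomy.

We stress that the maps of Theorem \ref{main1} are formal, or equivalently rigid analytic over $\C((t))$. We do not decide whether K3 surfaces of Picard number one admit {\it algebraic} maps of degree greater than one between them. For self-maps of a very general K3 surface, Chen \cite{Ch} argues that they do not, using stable degenerations, and the question is listed again as Problem~8 of the algebraic geometry problem list in \cite{JS}. Corollary \ref{self} shows that an obstruction cannot be found on small dense open subsets of the formal family, at any order in $t$.

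\section{Hodge Structures and the Invariant $c(X)$}\label{hodge}

For a curve $E$ of genus one, set $P(E)=\Pic(E)\otimes\Q$ and $P^0(E)=\Pic^0(E)\otimes\Q$. Symmetric squares are taken over $\Q$. Suppose that $E$ lies on a smooth projective rational surface $V$. Take a basis $e_j$ of $\Pic(V)\otimes\Q$, with dual basis $e_j^\vee$ for the intersection form, and put
$$c(V)=\sum_j\ (e_j|_E)\cdot(e_j^\vee|_E)\ \in\ \Sym^2P(E).$$
This does not depend on the basis.

\begin{dfn}
The {\bf quadratic invariant} of a stable K3 surface is $c(X)=c(V_1)+c(V_2)$.
\end{dfn}

\noindent Let $M=(\Pic V_1\oplus\Pic V_2)\otimes\Q$, and define $\delta\colon M\to P(E)$ by $\delta(D_1,D_2)=D_1|_E-D_2|_E$. Its kernel is $\Pic(X)\otimes\Q$. It contains the isotropic vector $\xi=(E,-E)$, and the degree of $\delta(x)$ is $(x,\xi)$. So $\delta$ induces a map
$$\delta\colon\ \xi^\perp/\xi\ \longrightarrow\ P^0(E).$$
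By definition, $c(X)$ is the image under $\Sym^2\delta$ of the inverse of the form on $M$. A hyperbolic plane containing $\xi$ contributes zero. Hence $c(X)$ is also the image of the inverse of the form on $\xi^\perp/\xi$, and it lies in $\Sym^2P^0(E)$.

Now let $\cX$ be a stable degeneration. Put $H=H^2(X_t,\Q)$. The monodromy on $H$ is $1+N$, with $N^2=0$. The subspace $W_1={\rm Im}\,N$ is an isotropic plane, and $W_2=\ker N=W_1^\perp$. The limit period is
$$\omega_\infty=\lim_{t\to0}\ \exp\Bigl(-\frac{\log t}{2\pi i}N\Bigr)[\omega_t]\ \in\ H\otimes\C .$$
Replacing $t$ by $t/\kappa$ replaces $\omega_\infty$ by $\exp(aN)\omega_\infty$, where $e^{2\pi ia}=\kappa$. We use the following standard description of the limit mixed Hodge structure \cite{Fr,Ca,St}. The signs in it are universal.
\begin{itemize}
\item[(H1)] Integration over the vanishing circles gives an isomorphism $\Res\colon H/W_2\to H^1(E,\Q)$, with $(Nx,y)=\pm(\Res x,\Res y)$. The class $dz=\Res\omega_\infty$ is a non-zero holomorphic form. The map $x\mapsto(x,\omega_\infty)$ identifies $W_1$ with the rational span $\Pi\subset\C$ of the periods of $dz$.
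\item[(H2)] There is an isometry $W_2/W_1\simeq\xi^\perp/\xi$. If one identifies $P^0(E)$ with $\C/\Pi$ by integrating $dz$, then $\delta(x)=\pm(x,\omega_\infty)$ for $x\in W_2$.
\item[(H3)] Chern classes of line bundles on $X$ give elements of $W_2$ orthogonal to $\omega_\infty$.
\end{itemize}

We also write $T\subset H$ for the fiber of the variation $T$. Its orthogonal complement has dimension $\rho$. The monodromy on that complement is finite, by the Hodge index theorem, and so it is trivial. Thus $T^\perp\subset W_2$ and $W_1\subset T$. Setting $G=(T\cap W_2)/W_1$, we obtain an orthogonal decomposition
$$\xi^\perp/\xi\ \simeq\ G\oplus T^\perp,\qquad \delta(T^\perp)=0 .$$
It follows that $c(X)$ is the image of the inverse of the form on $G$. It also follows that ${\rm rank}\,\Pic(X)\geq\rho+1$, with equality exactly when $\delta$ is injective on $G$.

\begin{lem}\label{generic}
Suppose that $\cX$ is general.
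\begin{itemize}
\item[(a)] The map $x\mapsto(x,\omega_\infty)$ is injective on $T\cap W_2$.
\item[(b)] $T$ is the smallest $N$-stable rational subspace of $H$ whose complexification contains $\omega_\infty$.
\end{itemize}
\end{lem}

\begin{proof}
Part (a) follows from (H1) and (H2). For (b), let $A\subset T$ be the smallest such subspace. Its complexification contains $N\omega_\infty$ and its conjugate, so $A\supset W_1$. An element of $T$ orthogonal to $A$ therefore lies in $W_2$ and is orthogonal to $\omega_\infty$. It vanishes by (a).
\end{proof}

A similarity $\psi\colon T'\to T$ of variations commutes with $N$ and sends $\C\omega'_\infty$ to $\C\omega_\infty$. Through $\Res$ it induces a Hodge isomorphism $H^1(E',\Q)\to H^1(E,\Q)$. This is the map referred to in Theorem \ref{main1}(c). A positive multiple of it comes from an isogeny, so part (c) of that theorem implies part (b).

\begin{lem}\label{simc}
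If $\psi$ induces $\varphi^*$ and $d=\deg\varphi$, then $\psi$ has multiplier $d$, and $\varphi^*c(X')=d\cdot c(X)$.
\end{lem}

\begin{proof}
The map $\varphi^*$ multiplies the cup product by $d$, so the first claim follows from (H1). Scale $\omega$ so that $\psi\omega'_\infty=\omega_\infty$. Then $dz=\varphi^*dz'$ and $\Pi=\Pi'$. In these coordinates $\varphi_*$ is the identity of $\C/\Pi$, and $\varphi^*$ is multiplication by $d$. Since $(\psi x,\omega_\infty)=d\,(x,\omega'_\infty)$, we get $\delta\circ\psi=\varphi^*\circ\delta'$ on $G'$. Finally, $\psi$ carries the inverse form of $G'$ to $d$ times the inverse form of $G$.
\end{proof}

\section{Birational Geometry in the Stable Limit}\label{limit}

In this section a {\bf pair} $(V,E)$ is a smooth projective rational surface together with a smooth curve of genus one on it. An {\bf equivalence} between two pairs with the same curve $E$ is a birational map that is an isomorphism at the generic point of $E$ and restricts to the identity of $E$.

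\subsection{Invariance of $c(X)$}

For a divisor $D=\sum n_p\,p$ on $E$, put
$$S(D)=\sum n_p\,[p]^2\ \in\ \Sym^2P(E).$$
Let $\varphi\colon E\to E'$ have degree $d$. The points of a fiber of $\varphi$ differ by torsion, so they have the same class in $P(E)$. Therefore
\begin{equation}\label{pullS}
\varphi^*S(D')=d\cdot S(\varphi^*D').
\end{equation}
Given a pair $(V,E)$ and a non-zero rational section $s$ of the normal bundle of $E$, define
$$c(V,s)=c(V)-S(\dv s).$$
If $X$ is a stable K3 surface and $s_1\otimes s_2$ is a constant multiple of $\nu$, then $\dv s_1+\dv s_2=0$, and so
\begin{equation}\label{sum}
c(X)=c(V_1,s_1)+c(V_2,s_2).
\end{equation}

\begin{prop}\label{invariance}
Let $f\colon V\dashrightarrow V'$ be a dominant rational map of degree $d$ between pairs. Suppose that $f$ is \'etale at the generic point of $E$ and induces a map $\varphi\colon E\to E'$ of the same degree $d$.
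\begin{itemize}
\item[(a)] One has $\varphi^*c(V',s')=d\cdot c(V,f^*s')$ for every $s'$.
\item[(b)] If $E$ and $E'$ are anticanonical, a two-form with divisor $-E'$ pulls back to a two-form with divisor $-E$.
\end{itemize}
\end{prop}

\begin{proof}
The hypotheses say that $E$ defines the only valuation of $\C(V)$ above $E'$, and that this valuation is unramified.

(a) Blowing up a point $p\in E$ subtracts $[p]^2$ from $c(V)$ and subtracts $p$ from $\dv s$. Blowing up a point outside $E$ changes neither. So $c(V,s)$ does not depend on the smooth model.

Blow up $V'$ until $E'$ and the branch curve of $\C(V)/\C(V')$ form a normal crossing divisor. Suppose that a branch component met $E'$. The monodromy around it would be the monodromy of $\varphi$ around the intersection point. This is trivial, because $\varphi$ is \'etale. Hence the branch curve misses $E'$. We may therefore assume that $f$ is a morphism, finite and \'etale over a neighborhood of $E'$, with $f^{-1}(E')=E$.

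There is an orthogonal decomposition
$$\Pic(V)\otimes\Q=f^*\bigl(\Pic(V')\otimes\Q\bigr)\oplus\ker f_* .$$
If $f_*D=0$, then $\varphi_*(D|_E)=0$, and so $D|_E=0$ in $P(E)$. On the first summand the form is multiplied by $d$. Thus $\varphi^*c(V')=d\cdot c(V)$, and (a) follows from (\ref{pullS}).

(b) Let $\omega'$ have divisor $-E'$. As $E'$ is smooth, $\omega'$ acquires no new pole under any sequence of blow-ups. The valuation of a curve $C\subset V$ restricts to a multiple $e\cdot{\rm ord}_{C'}$ of a divisorial valuation of $\C(V')$, and
$${\rm ord}_C(f^*\omega')+1=e\,({\rm ord}_{C'}\,\omega'+1).$$
So $f^*\omega'$ is a non-zero section of the trivial bundle $K_V+E$.
\end{proof}

\subsection{The Kummer Pair}

\begin{lem}\label{equiv}
Any two anticanonical pairs with the same curve $E$ are equivalent.
\end{lem}

\begin{proof}
If $V=\PP^2$, blow up a point of $E$. Then $V$ has a fibration over $\PP^1$ with rational fibers, and $E$ is a bisection. So $\C(V)=k(u)$, where $k\subset\C(E)$ is a rational subfield of index two. The curve $E$ is the point of $\PP^1_k$ given by $u=\alpha$, for some $\alpha\in\C(E)\setminus k$. Any other such element has the form $a\alpha+b$ with $a\in k^*$ and $b\in k$. Hence the equivalence class of the pair depends only on $k$.

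Now embed $E$ as a plane cubic. Projections from the points of $E$ realize all divisor classes of degree two, and hence all the subfields $k$. So every anticanonical pair is equivalent to this plane pair.
\end{proof}

Choose an origin $o\in E$. Let $K(E)$ be the minimal resolution of the quotient of $E\times\PP^1$ by the involution
$$(z,x)\mapsto(-z,x^{-1}).$$
The function $x+x^{-1}$ makes $K(E)$ a rational elliptic surface with two fibers of type ${\rm I}_0^*$. The image of $x=0$ is a smooth fiber, which we identify with $E$. We call $(K(E),E)$ the {\bf Kummer pair}. The normal bundle of $E$ is trivialized by $s_0=\partial/\partial x$.

The space $\Pic K(E)\otimes\Q$ is the orthogonal sum of the span of the eight exceptional curves and a hyperbolic plane containing the isotropic class $E$. The eight curves and the class $E$ restrict trivially to $E$. Therefore
\begin{equation}\label{kummer}
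c(K(E),s_0)=0 .
\end{equation}

Let $X$ be a stable K3 surface. By Lemma \ref{equiv} we may identify both components birationally with $K(E)$. Then $\nu=g\cdot s_0\otimes s_0$ for a function $g\in\C(E)^*$, which we call a {\bf gluing function} of $X$. By Proposition \ref{invariance}, (\ref{sum}) and (\ref{kummer}),
\begin{equation}\label{glue}
c(X)=-S(\dv g).
\end{equation}

\subsection{Cremona Transformations Fixing the Curve}

The self-equivalences of a pair form the inertia group of a plane cubic, studied by Blanc \cite{Bl}. Each of them acts on the normal bundle of $E$ through a rational function, which we call its {\bf normal factor}. The normal factors form a subgroup $J\subset\C(E)^*$. By Lemma \ref{equiv}, this subgroup is the same for all anticanonical pairs.

\begin{prop}\label{inertia}
The group $J$ contains all roots of unity. Every $g\in\C(E)^*$ with $S(\dv g)=0$ lies in $\C^*\cdot J$.
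\end{prop}

\begin{proof}
We use the classical de Jonqui\`eres transformations that fix a cubic, as in \cite{Bl}. Take $k,u,\alpha$ as in the proof of Lemma \ref{equiv}, and let $\iota$ be the involution of $\C(E)$ over $k$. For $h\in\C(E)^*$, define $u'$ by
$$\frac{u'-\alpha}{u'-\iota\alpha}\ =\ \frac{h}{\iota h}\cdot\frac{u-\alpha}{u-\iota\alpha}.$$
Applying $\iota$ to the coefficients inverts both sides. So $u\mapsto u'$ is defined over $k$. It fixes $\alpha$, with derivative $h/\iota h$. Hence $h/\iota h\in J$.

Here $\iota$ may be any involution $z\mapsto b-z$. Every translation $t_a$ is a product of two such involutions. Consequently
\begin{equation}\label{transl}
t_a^*h/h\in J\qquad\text{for all }a\in E,\ h\in\C(E)^* .
\end{equation}
If $a$ has order $n$, every $n$-th root of unity is an eigenvalue of $t_a^*$ on $\C(E)$. This proves the first claim.

For the second claim, regard divisors as elements of the group ring $\Z[E]$, with augmentation ideal $I$. By Abel's theorem the principal divisors form the ideal $I^2$. By (\ref{transl}), every element of $I^3$ is the divisor of a function in $J$. It remains to show that the kernel of $S$ on $I^2$ is $I^3$. This is a familiar computation; compare \cite{Pa,GL}.

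Write $(a)$ for the divisor of a point $a$, and $\bar a$ for the class of $(a)-(o)$ in $P^0(E)$. The rule
$$a\cdot b\ \mapsto\ (a+b)-(a)-(b)+(o)$$
defines a surjection $\Sym^2_\Z E\to I^2/I^3$. The map $S$ sends this divisor, and each of its translates, to $2\,\bar a\cdot\bar b$. So $S$ vanishes on $I^3$. Since $E$ is a divisible group, its torsion dies in $E\otimes_\Z E$, and $\Sym^2_\Z E=\Sym^2P^0(E)$. The composite
$$\Sym^2_\Z E\ \longrightarrow\ I^2/I^3\ \stackrel{S}{\longrightarrow}\ \Sym^2P^0(E)$$
is therefore bijective. Hence $S$ is injective on $I^2/I^3$.
\end{proof}

\subsection{Proof of Theorem \ref{main2}}\label{proof2}

Suppose that $\varphi$ extends to an isogeny $f$. Then $f$ maps the two components of $X$ to the two components of $X'$, and Proposition \ref{invariance} applies to each. Choose $s'_1,s'_2$ with $s'_1\otimes s'_2=\nu'$. By (\ref{kappa}) and (\ref{sum}), we get $\varphi^*c(X')=d\cdot c(X)$.

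Conversely, assume this equality. Choose origins so that $\varphi$ is a homomorphism, and let $g,g'$ be gluing functions of $X,X'$. The map $\varphi\times{\rm id}$ descends to a rational map
$$\Phi\colon K(E)\dashrightarrow K(E').$$
Away from the two singular fibers, $\Phi$ is finite and \'etale of degree $d$. It preserves $s_0$. By (\ref{pullS}) and (\ref{glue}), the divisor of $\varphi^*g'/g$ lies in the kernel of $S$. Proposition \ref{inertia} gives
$$\varphi^*g'=\kappa\,h\,g,\qquad\kappa\in\C^*,\quad h\in J .$$
Let $\sigma$ be a self-equivalence of $K(E)$ with normal factor $h$. Use $\Phi\circ\sigma$ on the first component and $\Phi$ on the second. Both maps restrict to $\varphi$ on $E$. They therefore glue to a finite \'etale map $f$ between suitable admissible open subsets of $X$ and $X'$. By construction $f^*\nu'=\kappa\nu$. \qed

\medskip

\noindent We record two features of this construction. It sends $V_1$ to $V'_1$. Also, by Proposition \ref{inertia}, we are free to multiply $\kappa$ by any root of unity.

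\section{From the Stable Limit to the Family}\label{family}

In a stable degeneration one can write $t=x_1x_2$ locally along $E$, where $x_i$ restricts to an equation of $E$ in $V_i$. From now on we normalize $\nu$ as $\partial_{x_1}\otimes\partial_{x_2}$. Replacing $t$ by $t/\kappa$ replaces $\nu$ by $\kappa\nu$. An isogeny between central fibers is {\bf strict} if $\kappa=1$ in (\ref{kappa}).

\subsection{Cohomology of Admissible Open Sets}

Take the real oriented blow-ups of $V_1$ and $V_2$ along $E$, and glue their boundaries by the rule $\arg x_1+\arg x_2=0$. The result is a closed oriented four-manifold $X^\flat$, homeomorphic to $X_t$ \cite{KN}. It maps to $X$, with a circle over each point of $E$. For an admissible $U\subset X$, let $U^\flat$ be its preimage. The space $U^\flat$ and its monodromy depend only on $(U,\nu)$. A strict isogeny of degree $d$ induces an oriented covering $U^\flat\to U'^\flat$ of degree $d$, compatible with the monodromy.

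Let $\Omega^\bullet_X$ be the restriction to $X$ of the relative logarithmic de Rham complex $\Omega^\bullet_{\cX/\Delta}(\log X)$. There is a comparison isomorphism
\begin{equation}\label{comp}
H^*(U,\Omega^\bullet_X)\ \simeq\ H^*(U^\flat,\C),
\end{equation}
compatible with restriction and with strict \'etale maps. For $U=X$ it sends $\omega|_X$ to $\omega_\infty$. In the analytic topology this is Steenbrink's isomorphism \cite{St}, whose functoriality for logarithmic spaces is given by \cite{KaN,IKN}. It also holds in the Zariski topology, by Grothendieck's comparison theorem. Indeed, $\Omega^\bullet_X$ is an extension of $\Omega^\bullet_{V_2}(\log E)$ by the kernel of $\Omega^\bullet_{V_1}\to\Omega^\bullet_E$.

\begin{lem}\label{compact}
If $\cX$ is general and $U$ is admissible, then $T$ lies in the image of $H^2_c(U^\flat,\Q)$.
\end{lem}

\begin{proof}
Let $Z=X\setminus U$, with preimage $Z^\flat$. We must show that $T$ annihilates $H_2(Z^\flat,\Q)$. The space $Z^\flat$ is a complex of dimension at most two. A combination $D_1+D_2$ of curves of $Z$, with $D_i$ on $V_i$, defines a two-chain in it. The boundary of this chain winds $\pm\bigl((D_1\cdot E)_p-(D_2\cdot E)_p\bigr)$ times around the circle over $p\in E$. So the two-cycles are the combinations with $D_1|_E=D_2|_E$ as divisors. These are the $\Q$-Cartier divisors $D$ of $X$ supported in $Z$.

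The local Chern class of such a $D$ pulls back to an element of $H^2_{Z^\flat}(X^\flat,\Q)\simeq H_2(Z^\flat,\Q)$ that has the multiplicities of $D$. Hence the cycle of $D$ is Poincar\'e dual to $c_1(D)$. By (H3), the annihilator of all these classes is $N$-stable, and its complexification contains $\omega_\infty$. It contains $T$ by Lemma \ref{generic}(b).
\end{proof}

\begin{prop}\label{induced}
Let $f\colon U\to U'$ be a strict isogeny of degree $d$ between the central fibers of two general degenerations. Scale $\omega$ so that $f^*(\omega'|_{U'})=\omega|_U$, as Proposition \ref{invariance}(b) allows. Then $T$ injects into $H^2(U^\flat,\Q)$, and there is a unique map $\chi_f\colon T'\to T$ with
$$\chi_f(x)|_{U^\flat}=f^*(x|_{U'^\flat}).$$
It is a similarity of quadratic spaces of multiplier $d$. It commutes with $N$ and sends $\omega'_\infty$ to $\omega_\infty$.
\end{prop}

\begin{proof}
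The image of $H^2_c(U^\flat,\Q)$ in $H^2(U^\flat,\Q)$ carries a pairing, given by cup product and integration. By Lemma \ref{compact}, restriction maps $T$ into this image and preserves the pairing. It is injective because $T$ is non-degenerate. The same holds for $T'$, and $f^*$ multiplies the pairing by $d$.

By Lemma \ref{generic}(b) and (\ref{comp}), the images of $T$ and $T'$ in $H^2(U^\flat,\Q)$ have the same description. Each is the smallest monodromy-stable rational subspace whose complexification contains the class of $\omega|_U$. So they coincide, and all the assertions follow.
\end{proof}

\subsection{Removing the Constant $\kappa$}

The invariant $c(X)$ sees only $W_2$. The rest of the limit Hodge structure controls $\kappa$.

\begin{prop}\label{strict}
Under the hypotheses of Theorem \ref{main1}(c), there is a strict isogeny $f\colon X\dashrightarrow X'$ extending $\varphi$, with $\chi_f=\psi$.
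\end{prop}

\begin{proof}
By Lemma \ref{simc}, the construction of Section \ref{proof2} gives an isogeny $f$ extending $\varphi$, with some constant $\kappa=e^{2\pi ia}$. Scale $\omega$ so that $f^*\omega'=\omega$ on the central fiber. Taking residues gives $dz=\varphi^*dz'$, and hence $\psi\omega'_\infty=\omega_\infty$.

The isogeny $f$ is strict if we use the coordinate $t/\kappa$ for $\cX$. Proposition \ref{induced} then gives a similarity $\chi\colon T'\to T$ of multiplier $d$ that commutes with $N$ and sends $\omega'_\infty$ to $\exp(aN)\omega_\infty$. So $\gamma=\chi\circ\psi^{-1}$ is a rational isometry of $T$ that commutes with $N$, and
$$\gamma\,\omega_\infty=\omega_\infty+aN\omega_\infty .$$
For $x\in T\cap W_2$ we have $\gamma x\in W_2$, and therefore
$$(\gamma x,\omega_\infty)=(\gamma x,\gamma\omega_\infty)=(x,\omega_\infty).$$
By Lemma \ref{generic}(a), $\gamma$ is the identity on $T\cap W_2$. Hence $\gamma-1$ takes values in the orthogonal complement of $T\cap W_2$ in $T$, which is the isotropic plane $W_1$. It follows that $((\gamma-1)x,y)$ is a rational alternating form on the plane $H/W_2$. Such a form is a rational multiple of $(Nx,y)$. Thus $\gamma=1+bN$ with $b\in\Q$. Since $N\omega_\infty\neq0$, we conclude that $a=b$.

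So $\kappa$ is a root of unity. By the remark ending Section \ref{proof2}, we can choose $f$ with $\kappa=1$. Now $\chi_f$ and $\psi$ both commute with $N$ and agree on $\omega'_\infty$. They are equal by Lemma \ref{generic}(b).
\end{proof}

\subsection{Formal Neighborhoods}

Put $R=\C[[t]]$. Call an admissible open set $\fU\subset\fX$ {\bf small} if it is affine and has an \'etale map $(x_1,x_2,y)$ to the $t$-adic completion of
\begin{equation}\label{chart}
{\rm Spec}\ R[x_1,x_2,y]/(x_1x_2-t).
\end{equation}
The small sets form a basis of neighborhoods of the generic point of $E$. An isogeny can always be restricted so that its source and target are both small.

\begin{lem}\label{lift}
A strict isogeny $f\colon U\to U'$ between small sets extends to a finite \'etale morphism $\fU\to\fU'$ over $R$.
\end{lem}

\begin{proof}
The map $f$ lifts to a finite \'etale morphism $\mathfrak V\to\fU'$, where $\mathfrak V$ has special fiber $U$. It suffices to identify $\mathfrak V$ with $\fU$. Pull back the coordinates $x'_1,x'_2$ to $\mathfrak V$, numbering the components compatibly. On $U\cap V_i$ we have $x'_i=v_ix_i$ for a unit $v_i$. Strictness says that $v_1v_2=1$ on $E$. So $(v_1,v_2^{-1})$ is a unit on $U$. Lift it to a unit $v$ on $\mathfrak V$, and lift $y$ to a function $\tilde y$ on $\mathfrak V$.

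The functions $(v^{-1}x'_1,\ vx'_2,\ \tilde y)$ map $\mathfrak V$ to the completion of (\ref{chart}). Modulo $t$ this is the chart of $\fU$. The map is thus \'etale, since $\mathfrak V$ is flat over $R$. \'Etale liftings are unique, so $\mathfrak V\simeq\fU$.
\end{proof}

For a small set $\fU$, let $A^\bullet$ be the complex of continuous relative logarithmic forms on $\fU$. It is $t$-adically complete and has no $t$-torsion. The cohomology of $A^\bullet/t$ is $H^*(U,\Omega^\bullet_X)$. The Gauss--Manin operator $\nabla$ in the direction $t\partial_t$ is the Lie derivative along $x_1\partial_{x_1}$.

\begin{lem}\label{horizontal}
\begin{itemize}
\item[(a)] The map $H^2(tA^\bullet)\to H^2(A^\bullet)$ is injective. In particular, $H^2(A^\bullet)$ has no $t$-torsion.
\item[(b)] Let $\mathcal V$ be a finite free $R$-module with a logarithmic connection of nilpotent residue. A horizontal $R$-linear map $\lambda\colon\mathcal V\to H^2(A^\bullet)$ whose composite with the map to $H^2(A^\bullet/t)$ vanishes is zero.
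\end{itemize}
\end{lem}

\begin{proof}
The vector fields $x_1\partial_{x_1}$ and $x_2\partial_{x_2}$ both lift $t\partial_t$, so they act in the same way on cohomology. They kill $dx_1/x_1$ and $dy$, and their product vanishes on functions modulo $t$. Hence $\nabla^2=0$ on $H^*(A^\bullet/t)$.

Let $B$ be an $r\times r$ matrix over $R$ with $B(0)$ nilpotent, and consider $\nabla-B$ on $(tA^\bullet)^r$. On the cohomology of the graded piece of $t$-adic order $n\geq1$, it acts as $n$ plus a nilpotent operator. By completeness, $\nabla-B$ is therefore bijective on $H^*(tA^\bullet)^r$.

The connecting map $H^1(A^\bullet/t)\to H^2(tA^\bullet)$ commutes with $\nabla$, which is nilpotent on the source and bijective on the target. So the connecting map is zero, which proves (a). For (b), take a basis $e=(e_1,\dots,e_r)$ of $\mathcal V$, with $\nabla e=Be$. By (a), $\lambda(e)$ is an element of $H^2(tA^\bullet)^r$. It is killed by $\nabla-B$, so it vanishes.
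\end{proof}

The last ingredient is Moser's argument \cite{Mos}, in a formal setting close to that of Kaledin and Verbitsky \cite{KV}.

\begin{lem}\label{moser}
For $\beta\in tA^1$ there is an $R$-automorphism $\theta$ of $\fU$, equal to the identity modulo $t$, such that $\theta^*(\omega+d\beta)=\omega$.
\end{lem}

\begin{proof}
The form $\omega_s=\omega+s\,d\beta$ is non-degenerate, since it equals $\omega$ modulo $t$. Let $v_s$ be the relative logarithmic vector field whose contraction with $\omega_s$ is $-\beta$. It is divisible by $t$, and modulo each power of $t$ it is polynomial in $s$. Its flow $\theta_s$ therefore converges $t$-adically. By Cartan's formula, $\theta_s^*\omega_s$ does not depend on $s$. Take $\theta=\theta_1$.
\end{proof}

\subsection{Proof of Theorem \ref{main1}}

By \cite{St}, the second logarithmic de Rham cohomology of $\fX$ over $R$ is the completion of Deligne's canonical extension of the local system $H$. Let $\cT$ be the summand corresponding to $T$. It contains $[\omega]$, its connection has nilpotent residue, and $\cT/t\cT=T\otimes\C$. A linear map $T'\to T$ that commutes with $N$ is a map of local systems, so it extends to a horizontal map $\cT'\to\cT$. For a small set $\fU$, let $r\colon\cT\to H^2(A^\bullet)$ be the restriction map.

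Let $F\colon\fU\to\fU'$ be any finite \'etale morphism over $R$ between small sets. Since $F^*t=t$, its reduction $f$ is a strict isogeny. The horizontal maps $r\circ\chi_f$ and $F^*\circ r'$ agree modulo $t$, by Proposition \ref{induced}. Lemma \ref{horizontal}(b) gives
\begin{equation}\label{key}
r\circ\chi_f\ =\ F^*\circ r' .
\end{equation}
This is the sense in which $F$ induces $\chi_f$.

\medskip

\noindent{\it Part (a).} Let $F$ be a formal isogeny, with $F^*\omega'=h(t)\,\omega$. We may assume that its source and target are small. The map $r$ is injective modulo $t$, by Proposition \ref{induced}, and its target has no $t$-torsion. So $r$ is injective, and (\ref{key}) gives $\chi_f[\omega']=h(t)[\omega]$. The sections $\chi_f[\omega']$ and $[\omega]$ are holomorphic on the disc, so they are proportional for every $t$. Thus $\chi_f$ is a similarity of variations of Hodge structure, of multiplier $d$.

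\medskip

\noindent{\it Parts (b) and (c).} We have seen that it suffices to prove (c). Take $f$ as in Proposition \ref{strict}, and restrict it to small sets. By Lemma \ref{lift} it extends to a finite \'etale map $F\colon\fU\to\fU'$ of degree $\deg\varphi$. Multiply $\omega$ by a unit so that $\psi[\omega']=[\omega]$. Then $F^*\omega'-\omega$ lies in $tA^2$. By (\ref{key}), its class in $H^2(A^\bullet)$ is zero. Lemma \ref{horizontal}(a) gives
$$F^*\omega'=\omega+d\beta,\qquad\beta\in tA^1 .$$
With $\theta$ as in Lemma \ref{moser}, the map $F\circ\theta$ pulls $\omega'$ back to $\omega$. It is a formal isogeny with reduction $f$, so it induces $\chi_f=\psi$. \qed

\section{An Example in Picard Number One}\label{explicit}

Let $E=\{C=0\}$ be a smooth plane cubic, with an inflection point $o$ as origin. Let $\{Q=0\}$ be a sextic meeting $E$ in distinct points $p_1,\dots,p_{18}$. Any eighteen distinct points with sum zero arise in this way. Consider the family of double planes
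$$w^2=C^2+t\,Q .$$
Over a small disc its total space has eighteen nodes. Blowing up one component of the central fiber resolves them. The result is a stable degeneration in which $V_1$ is the plane blown up at the $p_j$ and $V_2$ is the plane.

Let $a_j\in P^0(E)$ be the class of $p_j-o$. A line restricts to $3[o]$, and $\sum a_j=0$. Hence
\begin{equation}\label{squares}
c(X)\ =\ 18\,[o]^2-\sum_{j=1}^{18}[p_j]^2\ =\ -\sum_{j=1}^{18}a_j^2 .
\end{equation}
For very general points, the $a_j$ span a space of dimension $17$. Then $\delta$ has rank $18$ on the $20$-dimensional space $M$, and $\Pic(X)$ has rank two. So $\rho=1$ and the degeneration is general. Corollary \ref{self} applies to it.

Formula (\ref{squares}) is unchanged by any rational orthogonal substitution in the $a_j$ that fixes $(1,\dots,1)$. For instance, choose $b\in E$ with $2b=p_1+p_2-p_3-p_4$. By Theorem \ref{main2}, replacing the first four points by
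$$p_1-b,\qquad p_2-b,\qquad p_3+b,\qquad p_4+b$$
gives a birational stable K3 surface.

Such substitutions produce infinitely many non-isomorphic surfaces in one birational class. Indeed, the image under $\delta$ of the integral classes in $\xi^\perp$ is a lattice in the span of the $a_j$. Up to the finite group ${\rm Aut}(E,o)$, it is an isomorphism invariant of $X$. The rational orthogonal group of a definite form of rank $17$ is infinite, while the stabilizer of a lattice in it is finite.

\section{The Heterotic Dual}\label{duality}

Let $L$ be ${\rm E}_8\oplus{\rm E}_8$ or ${\rm D}_{16}^+$. The period of an elliptic K3 surface with section lies in the complexification of ${\rm H}\oplus{\rm H}\oplus L$. In standard bases $x_i,y_i$ of the two hyperbolic planes, it can be written
$$\omega=\tau x_1+x_2+u\,y_1-\bigl(\tau u+\tfrac12(z,z)\bigr)y_2+z,\qquad z\in L\otimes\C .$$
The F-theory/heterotic duality \cite{CM} assigns to $\omega$ the curve $E_\tau=\C/(\Z+\tau\Z)$, the flat bundle given by $z\in{\rm Hom}(L,E_\tau)$, and a B-field given by $u$. Write $\mathcal M_{\rm K3}$ for the moduli space of the surfaces, and $\mathcal M_{E,G}$ for the moduli space of curves with a bundle.

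In the stable limit, $z$ is the homomorphism $\delta$. Let $z_1,\dots,z_{16}\in P^0(E)$ be its components in the usual orthonormal coordinates on $L\otimes\Q$. Then $c(X)=-\sum z_j^2$. By Theorem \ref{main2}, this sum of squares is exactly what the birational class of $X$ remembers of the bundle. It vanishes only when the bundle has finite holonomy. In that case $X$ is birational to the degenerate Kummer surface $K(E)\cup_EK(E)$.

Clingher and Doran \cite{CD} treated the locus $z=0$, and asked whether a geometric transformation underlies the duality elsewhere in the interior of $\mathcal M_{\rm K3}$. That the full correspondence is only analytic was pointed out by Donagi \cite{Do}. The next result determines all the subvarieties on which it is algebraic.

\begin{theorem}\label{main3}
Let $Z\subset\mathcal M_{\rm K3}$ be an irreducible algebraic subvariety of positive dimension, and let $\widetilde Z$ be an irreducible component of its preimage in the period domain. The following are equivalent.
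\begin{itemize}
\item[(a)] The image of $\widetilde Z$ in $\mathcal M_{\rm K3}\times\mathcal M_{E,G}$ has Zariski closure of dimension $\dim Z$.
\item[(b)] There are $\ell_0,\ell_1\in L\otimes\Q$ such that $z=\ell_0+\tau\ell_1$ on $\widetilde Z$.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (b). A rational Eichler transformation moves the locus $z=\ell_0+\tau\ell_1$ to the locus $z=0$ and does not change $\tau$. The map from this locus to the two moduli spaces therefore factors through a product of two modular curves. On that product it is algebraic. This gives (a).

Assume (a), and add level structures. A smooth open subset of the Zariski closure then carries the generic transcendental variation $T$, together with an elliptic scheme with sections. After a finite cover, the Zariski closure $\mathbf G$ of the joint monodromy is a connected $\Q$-subgroup of
$${\rm SO}(T)\times\bigl({\rm SL}_2\ltimes(L\otimes\mathbb G_a^2)\bigr).$$
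For $\omega\in\widetilde Z$ and $g$ in the monodromy group, one has
\begin{equation}\label{equivariant}
(\tau,z)(g\omega)=g\cdot(\tau,z)(\omega).
\end{equation}
After clearing denominators, this identity holds for all $g\in\mathbf G$. Let $\mathbf H$ be the image of $\mathbf G$ in ${\rm SO}(T)$, and let $\mathbf K$ be the kernel of $\mathbf G\to\mathbf H$. By the theorems of Deligne and Andr\'e \cite{An}, $\mathbf H$ is a semisimple normal subgroup of the derived generic Mumford--Tate group. It is non-trivial, because the periods vary. By (\ref{equivariant}), $\mathbf K$ fixes $(\tau,z)(\omega)$ for all $\omega\in\widetilde Z$.

Suppose first that $\tau$ is not constant. Then $\mathbf K$ is finite, so $\mathbf G$ is semisimple. Moreover $\mathbf G$ surjects onto ${\rm SL}_2$. Its image in the second factor is thus conjugate to ${\rm SL}_2$ by a rational translation. This means that some function $z_0=z-\ell_0-\tau\ell_1$ transforms under $\mathbf G$ by the rule $z_0\mapsto z_0/(c\tau+d)$, where $(c,d)$ is the bottom row of the matrix in ${\rm SL}_2$. The stabilizer of the line $\C\omega$ in $\mathbf G(\C)$ is parabolic. So it surjects onto the Borel subgroup of ${\rm SL}_2(\C)$ that fixes $\tau$. The character $c\tau+d$ of this Borel subgroup is non-trivial. Hence $z_0=0$.

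Suppose next that $\tau$ is constant. Then $\mathbf G$ acts on $z$ through a vector group defined over $\Q$. As $\mathbf H$ is semisimple, $\mathbf K$ surjects onto this vector group. A rational translation that fixes $z$ is zero, so the vector group is trivial. The sections are then algebraic maps to $E_\tau$ that are trivial on fundamental groups, and so they are constant. Hence only $u$ varies on $\widetilde Z$.

In this case the span of $\widetilde Z$ is an $\mathbf H$-stable plane in $T\otimes\C$ containing $y_1-\tau y_2$. In particular, the rational isotropic plane $Y=\langle y_1,y_2\rangle$ lies in $T$. The endomorphism field of the generic Hodge structure acts by scalars on the span of $\widetilde Z$. It therefore preserves $Y$, with the non-real eigenvector $y_1-\tau y_2$. So this field is $\Q$ or is imaginary quadratic. By Zarhin's theorem \cite{Za}, the derived Mumford--Tate group is accordingly ${\rm SO}(T)$ or ${\rm SU}(T)$. It acts irreducibly on the eigenspace containing $\omega$, and it is almost simple unless it is a form of ${\rm SO}_4$. The existence of our $\mathbf H$-stable plane now forces $\dim T=4$.

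Thus $Y$ is maximal isotropic in $T$. The orthogonal projection to $T$ of any $\ell\in L$ is orthogonal to $Y$, so it lies in $Y$. Therefore $(z,\ell)=(\omega,\ell)\in\Q+\Q\tau$, which is (b).
\end{proof}

\noindent So the positive-dimensional loci on which the heterotic curve and bundle are algebraic all lie in the surface studied in \cite{CD} or in one of its translates by rational isometries.

\end{document}
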